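\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.4in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\Lf}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\Cc}{\mathcal C_{\mathrm c}}
\newcommand{\Fc}{\F_{\mathrm c}}
\newcommand{\Floc}{\F_{\mathrm{loc}}}
\newcommand{\esym}{\e^{\mathrm{sym}}}
\newcommand{\eskew}{\e^{\mathrm{skew}}}
\newcommand{\es}{\e^{\mathrm s}}

\title[Parabolic Harnack inequality by a single iteration]{Parabolic Harnack inequality on fractal-type Dirichlet spaces by a single iteration}
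\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Lierl's strong parabolic Harnack inequality for time-dependent non-symmetric local forms on a Dirichlet space whose metric need not be geodesic. The proof is one Moser iteration, with exponents running from $0$ to $\infty$, applied to the quotient of the values of the solution at an earlier and at a later point. It uses no logarithmic estimate, no weighted Poincar\'e inequality, and no lemma of John--Nirenberg or Bombieri--Giusti type. One of the two quantitative hypotheses in the original theorem turns out to be superfluous.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The parabolic Harnack inequality bounds the earlier values of a non-negative solution of the heat equation by its later values. Moser \cite{Moser64,Moser71} proved it for divergence form operators on Euclidean space. Grigor'yan \cite{Gri91} and Saloff-Coste \cite{SC92} derived it on manifolds from volume doubling and the Poincar\'e inequality, and Sturm \cite{Sturm96} did so on Dirichlet spaces. On fractal-type spaces the time scale $r^2$ is replaced by a function $\Psi(r)$, and Lipschitz cutoff functions are replaced by a cutoff Sobolev inequality \cite{BB04,BBK06,AB15}. Eriksson-Bique \cite{EB26} has recently shown that, under doubling and the Poincar\'e inequality, such an inequality follows from an upper bound on capacities.

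Our subject is the main theorem of Lierl \cite[Theorem 5.3]{Lierl15}. It concerns time-dependent non-symmetric perturbations $\e_t$ of a strongly local Dirichlet form which satisfies, locally, volume doubling, the strong Poincar\'e inequality, and the cutoff Sobolev inequality on annuli. The theorem asserts that every non-negative local weak solution $u$ in $(a,a+\Psi(r))\times B(x,r)$ satisfies
\[ \sup_{Q^-}u\le C\inf_{Q^+}u, \]
where
\begin{equation}\label{eq:cylinders}
\begin{split}
Q^-&=(a+\tau_1\Psi(r),a+\tau_2\Psi(r))\times B(x,\delta r),\\
Q^+&=(a+\tau_3\Psi(r),a+\tau_4\Psi(r))\times B(x,\delta r).
\end{split}
\end{equation}
The parameters $0<\delta<1$ and $0<\tau_1<\tau_2<\tau_3<\tau_4\le1$ are arbitrary. The metric need not be geodesic, constants need not be solutions, and $u$ is not known in advance to be locally bounded. We prove the theorem in this generality, with the same dependence of the constant and with fewer hypotheses. See Theorem \ref{thm:PHI} and Remark \ref{rem:comparison}.

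The proof in \cite{Lierl15}, like those in \cite{LSC,Lierl17}, follows the plan of \cite{Moser71}. Separate iterations for different ranges of $p$ give local boundedness and mean value estimates for $u^p$. A weighted Poincar\'e inequality, for a specially constructed cutoff function, leads to an estimate for $\log u$. The lemma of Bombieri and Giusti \cite{BG72}, which is a further iteration, is then applied once to $u$ and once to $1/u$. For symmetric time-independent forms there are other routes, through elliptic estimates and heat kernel bounds \cite{BBK06,BGK12,GHL15} or through growth lemmas \cite{Gri91,Liu24}. On Euclidean space, Niebel and Zacher \cite{NZ25} obtain the estimate for $\log u$ without a Poincar\'e inequality by integrating along trajectories, and keep the rest of Moser's plan.

We work instead with the quotient $H(z,z')=u(z)/u(z')$, where $z$ is near $Q^-$ and $z'$ is near $Q^+$. One energy estimate yields two facts about $H$. The first is the usual gain of integrability from $H^p$ to $H^{\theta p}$, for a fixed $\theta>1$. The second is that, for a fixed $M$,
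\[ \text{the set }\{H^p>M\}\text{ has relative measure at most }C\sqrt p. \]
To see this we apply the energy estimate to $(1+u/k)^{-p}$. Because this function is bounded, the unweighted Poincar\'e inequality suffices. Now let $\kappa=\sqrt\theta$ and $p_j=\kappa^{j+1/2}$, and let $N_j$ be the integral of $H^{p_j}$ over the $j$-th member of a decreasing family of sets. By H\"older's inequality, the two facts combine to
\[ N_{j+1}\le M^\kappa+a_jN_j^\kappa,\qquad j\in\mathbb Z, \]
where $a_j\to0$ as $j\to-\infty$. This recursion needs no initial estimate, since $H^0=1$. Running it from $j=-\infty$ to $j=+\infty$ bounds $\sup H$, which is the Harnack inequality.

Several ingredients are borrowed. The iteration over powers, the choice of exponents that avoid $p=1$, and the idea of following a weighted mean in time are Moser's \cite{Moser64,Moser71}. Splitting an integral along a level set of small measure is the first step in the lemma of Bombieri and Giusti. Bounded convex functions of a solution were used by Kruzhkov \cite{Kru64}. Truncated powers and Steklov averages are used as in \cite{AS67,LSC,Lierl15}, and Lemma \ref{lem:sobolev} adapts the averaging argument of \cite[Section 5.2]{SC02}. Exponents passing through $0$ are familiar from reverse hypercontractivity \cite{Bakry94}, and for elliptic equations Trudinger \cite{Tru71} replaced the John--Nirenberg lemma by an iteration over powers of $\log u$. What is new here, to our knowledge, is the use of Lemma \ref{lem:level} to start Moser's iteration at exponent $0$. The only results that we use without proof are the general facts on Dirichlet forms listed in Section \ref{ssec:reference}.

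\medskip
\textbf{Structure of the paper.}
Section \ref{sec:forms} describes the forms. Section \ref{sec:geometry} states the geometric hypotheses and derives a parabolic Sobolev inequality. Section \ref{sec:powers} contains the energy estimate and the gain of integrability. In Section \ref{sec:PHI} we prove the level set estimate and carry out the iteration.

\section{Cutoff functions and non-symmetric forms}\label{sec:forms}

The setting and the names of the constants are those of \cite{Lierl15}.

\subsection{The reference form}\label{ssec:reference}

Let $(X,d)$ be a locally compact separable metric space, $\mu$ a Radon measure of full support, and $(\e^*,\F)$ a symmetric strongly local regular Dirichlet form on $L^2(X,\mu)$. Its energy measure $\Gamma$ is normalized by $\e^*(f,g)=\int d\Gamma(f,g)$. We write $\Gamma(f)=\Gamma(f,f)$ and $\|f\|_\F^2=\e^*(f,f)+\int f^2d\mu$. The continuous functions of compact support are denoted by $\Cc$. For $U$ open, $\Fc(U)$ consists of the elements of $\F$ with compact support in $U$, and $\Floc(U)$ of the functions that agree on each compact subset of $U$ with an element of $\F$. Quasi-continuous versions are understood.

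We use the following facts from \cite[Sections 1.4, 3.1, 3.2]{FOT94}. The measure $\Gamma(f)$ vanishes on any open set where $f$ is constant, and $\Gamma$ obeys the Cauchy--Schwarz inequality, the Leibniz rule and the chain rule. If $G$ is Lipschitz and $G(0)=0$, then $\|G(f)\|_\F\le \mathrm{Lip}(G)\|f\|_\F$. For a closed symmetric form with domain $\F$ and a norm equivalent to $\|\cdot\|_\F$, the Markov property and strong locality may be checked on $\F\cap\Cc$. We also use the domination principle \cite{Mosco94}: if two strongly local regular Dirichlet forms with the same domain satisfy $\e^1(f,f)\le\e^2(f,f)$ for all $f$, then their energy measures satisfy $\Gamma^1(f)\le\Gamma^2(f)$.

Our approximation arguments rest on a consequence of weak compactness:
\begin{equation}\label{eq:W}
\text{a sequence that is bounded in $\F$ and converges in $L^2$ converges weakly in $\F$.}
\end{equation}

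\subsection{Cutoff functions}

Fix an open set $Y\subset X$, a scale $R_0\in(0,\infty]$, and an increasing homeomorphism $\Psi$ of $[0,\infty)$ such that, for some $\beta_1,\beta_2\ge2$ and $C_\Psi\ge1$,
\begin{equation}\label{eq:Psi}
C_\Psi^{-1}(R/s)^{\beta_1}\le\Psi(R)/\Psi(s)\le C_\Psi(R/s)^{\beta_2},\qquad 0<s<R.
\end{equation}
We call $(x,R,r)$ an \emph{allowed triple} if $0<r<R\le R_0$ and $B(x,2R)\subset Y$. A \emph{cutoff function} for $B(x,R)$ in $B(x,R+r)$ is a function $\psi\in\F\cap\Cc$ with $0\le\psi\le1$ that equals $1$ on the first ball and has its support in the second.

\begin{definition}
Such a function belongs to $\mathrm{CSA}(\Psi,\epsilon,C_0)$ if, with $A=B(x,R+r)\setminus B(x,R)$,
\begin{equation}\label{eq:CSA}
\int_Af^2d\Gamma(\psi)\le\epsilon\int_A\psi^2d\Gamma(f)+\frac{C_0\epsilon^{1-\beta_2/2}}{\Psi(r)}\int_A\psi f^2d\mu\qquad\text{for all }f\in\F.
\end{equation}
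\end{definition}

The measure $\Gamma(\psi)$ is carried by $A$, so the left side equals $\int f^2d\Gamma(\psi)$. By the Leibniz rule and the density of $\F\cap\Cc$, multiplication by such a $\psi$ is therefore a bounded operator on $\F$.

\subsection{Assumptions on the perturbations}

Let $\e_t$, $t\in\R$, be bilinear forms on $\F$ such that $t\mapsto\e_t(f,g)$ is measurable for all $f,g$. We assume that they are local: $\e_t(f,g)=0$ when $f,g$ have disjoint compact supports. Together with (i) below, this gives a meaning to $\e_t(f,g)$ when one argument is in $\Floc(U)$ and the other in $\Fc(U)$. Let $\esym_t$ and $\eskew_t$ be the symmetric and skew-symmetric parts of $\e_t$. Following \cite{LSC}, set
\[ \es_t(f,g)=\esym_t(f,g)-\esym_t(fg,1),\qquad \Lf_t(f,g)=\tfrac12\big[\eskew_t(fg,1)+\eskew_t(f,g)\big]. \]
Fix a linear subspace $\D\subset\F\cap\Cc$ that is dense in $\F$ and is stable under $f\mapsto f\vee0$, under $f\mapsto f\wedge1$, and under composition with $\mathcal C^1$ functions vanishing at $0$.

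\begin{assumption}\label{as:structure}
There are constants $C_*$ and $C_{10}\ge1$ such that, for all $t$,
\begin{itemize}
\item[(i)] $|\e_t(f,g)|\le C_*\|f\|_\F\|g\|_\F$ for $f,g\in\F$,
\item[(ii)] $C_{10}^{-1}\e^*(f,f)\le\es_t(f,f)\le C_{10}\e^*(f,f)$ for $f\in\F\cap\Cc$,
\item[(iii)] $\Lf_t(G(f),g)=\Lf_t(f,G'(f)g)$ for $f,g\in\D$ and $G\in\mathcal C^2(\R)$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{as:size}
There are constants $C_2,C_3,C_{11}\ge0$ such that
\begin{equation}\label{eq:size}
\begin{split}
&|\esym_t(f^2\psi^2,1)|+|\eskew_t(f^2\psi^2,1)|+|\eskew_t(f,f\psi^2)|\\
&\qquad\le C_{11}\epsilon^{1/2}\int\psi^2d\Gamma(f)+\big(C_2+C_3\Psi(r)\big)\frac{C_0\epsilon^{(1-\beta_2)/2}}{\Psi(r)}\int_{B(x,R+r)}f^2d\mu
\end{split}
\end{equation}
whenever $t\in\R$, $\epsilon\in(0,1)$, the triple $(x,R,r)$ is allowed, $\psi\in\mathrm{CSA}(\Psi,\epsilon,C_0)$ is a cutoff function for $B(x,R)$ in $B(x,R+r)$, and $f\in\Floc(Y)$ is non-negative and locally bounded.
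\end{assumption}

\subsection{Decomposition of the forms}

The next lemma is part of the framework of \cite{LSC,Lierl15}. We include a proof for completeness.

\begin{lemma}\label{lem:structure}
Suppose Assumption \ref{as:structure} holds. Then $\es_t$ extends to a strongly local regular Dirichlet form on $\F$, whose energy measure satisfies $C_{10}^{-1}\Gamma(f)\le\Gamma_t(f)\le C_{10}\Gamma(f)$, and
\begin{equation}\label{eq:decomposition}
\e_t(f,g)=\int d\Gamma_t(f,g)+2\Lf_t(f,g)+\e_t(1,fg),\qquad f,g\in\F\cap\Cc.
\end{equation}
Moreover, the chain rule \textup{(iii)} holds for all $f\in\D$ and $g\in\F\cap\Cc$.
\end{lemma}

\begin{proof}
By (ii), $\es_t$ extends to a closed form with domain $\F$. Let $f,g\in\F\cap\Cc$. By locality, $\es_t(f,g)=0$ if $f$ is constant near the support of $g$. In particular, $\bar f=(f\vee0)\wedge1$ is $\es_t$-orthogonal to $(f-1-c)^+$ and to $(f+c)^-$ for every $c>0$. Letting $c\to0$ and using \eqref{eq:W}, we get $\es_t(\bar f,f-\bar f)=0$, so $\es_t(\bar f,\bar f)\le\es_t(f,f)$. Thus $\es_t$ is a strongly local regular Dirichlet form, and the domination principle compares $\Gamma_t$ with $\Gamma$. Identity \eqref{eq:decomposition} follows by inserting the definitions.

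For the last assertion we may assume $G(0)=0$, because $\Lf_t(1,g)=0$. Choose $g_n\in\D$, bounded in $L^\infty$ and in $\F$, with $g_n\to g$ in $L^2$. By \eqref{eq:W}, $g_n\to g$ and $wg_n\to wg$ weakly in $\F$ for each $w\in\F\cap\Cc$. In both sides of (iii) for the pair $f,g_n$, the function $1$ in the definition of $\Lf_t$ can be replaced by a fixed element of $\F$ that equals $1$ near the support of $f$. By (i), we can then pass to the limit.
\end{proof}

\section{Poincar\'e inequality and a parabolic Sobolev inequality}\label{sec:geometry}

\subsection{Assumptions on the space}

We write $f_B$ for the $\mu$-mean of $f$ over $B$.

\begin{assumption}\label{as:space}
There are constants $C_{\mathrm{VD}}>1$, $C_{\mathrm{PI}}$ and $C_0$ such that for every allowed triple $(x,R,r)$ the ball $B=B(x,R+r)$ is relatively compact, and the following hold.
\begin{itemize}
\item[(VD)] $\mu(B)\le C_{\mathrm{VD}}\,\mu(B(x,R))$.
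\item[(PI)] $\int_B|f-f_B|^2d\mu\le C_{\mathrm{PI}}\Psi(R+r)\int_Bd\Gamma(f)$ for all $f\in\Floc(Y)$.
\item[(CSA)] For each $\epsilon\in(0,1)$ there is a cutoff function $\psi\in\mathrm{CSA}(\Psi,\epsilon,C_0)$ for $B(x,R)$ in $B$.
\end{itemize}
\end{assumption}

\subsection{Normalization}\label{ssec:normalization}

From now on Assumptions \ref{as:structure}--\ref{as:space} are in force. Fix $a\in\R$, a ball $B=B(x,r)$ with $r<R_0/4$ and $B(x,8r)\subset Y$, and parameters $\delta,\tau_i$ as in \eqref{eq:cylinders}. A constant is \emph{structural} if it depends only on
\[ \delta,\ \tau_1,\dots,\tau_4,\ C_\Psi,\ \beta_2,\ C_{\mathrm{VD}},\ C_{\mathrm{PI}},\ C_0,\ C_{10},\ C_{11},\ \text{and an upper bound on }C_2+C_3\Psi(r). \]
The letter $C$ denotes structural constants, not always the same.

Replace $d$, $\mu$, $\Psi$, $\e^*$, $\e_t$ by
\[ \frac dr,\qquad\frac{\mu}{\mu(B)},\qquad\frac{\Psi(r\,\cdot)}{\Psi(r)},\qquad\frac{\Psi(r)}{\mu(B)}\,\e^*,\qquad\frac{\Psi(r)}{\mu(B)}\,\e_{a+t\Psi(r)}, \]
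and a solution $u(t)$ by $u(a+t\Psi(r))$. The heat equation and the three assumptions are preserved. The only constants that change are $R_0$, which becomes $R_0/r>4$, the constant $C_3$, which becomes $C_3\Psi(r)$, and $C_*$, which enters none of our estimates. So we may assume
\[ a=0,\qquad r=1,\qquad\Psi(1)=1,\qquad\mu(B)=1. \]
Enlarging $Q^\pm$ strengthens the Harnack inequality, so we also assume $\delta\ge\frac12$ and $\tau_4=1$. We write $B_\rho=B(x,\rho)$ and $d\bar\mu=dt\,d\mu$, and we set
\[ \nu=\log_2C_{\mathrm{VD}},\qquad\theta=1+1/\nu. \]

Let $y\in B$. By (VD) and monotone convergence, $\mu(B(y,2s))\le C_{\mathrm{VD}}\mu(B(y,s))$ for $s\le2$. Since $B\subset B(y,2)$, this gives the first of the following inequalities, and (PI) and \eqref{eq:Psi} give the second. For $0<s\le1$,
\begin{equation}\label{eq:local}
\mu(B(y,s))\ge(s/4)^\nu,\qquad\int_{B(y,s)}|f-f_{B(y,s)}|^2d\mu\le Cs^2\int_{B(y,s)}d\Gamma(f).
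\end{equation}
The second inequality applies to $f\in\Floc(B)$ if $B(y,s)$ is relatively compact in $B$.

\subsection{A parabolic Sobolev inequality}

We do not need the sharp exponent, and this allows a direct proof.

\begin{lemma}\label{lem:sobolev}
Let $J\subset(0,1)$ be an interval and $0<\rho<\rho+h<1$. Let $v\ge0$ be measurable on $J\times B$, with $v(t)\in\Floc(B)$ for almost every $t$. Then
\[ \Big(\int_{J\times B_\rho}v^{2\theta}d\bar\mu\Big)^{1/\theta}\le\frac Ch\Big(\sup_{t\in J}\int_{B_{\rho+h}}v^2d\mu+\int_J\int_{B_{\rho+h}}d\Gamma(v)\,dt\Big). \]
\end{lemma}

\begin{proof}
By homogeneity we may assume that the bracket on the right equals $1$. Let $\lambda\ge4^\theta/h$ and $s=4^\theta/\lambda\le h$. Choose a maximal $s$-separated set $\{y_i\}$ in $B_\rho$. The balls $U_i=B(y_i,s)$ cover $B_\rho$ and lie in $B_{\rho+h}$. A point $z$ belongs to at most $C_{\mathrm{VD}}^3$ of them, because the corresponding balls $B(y_i,s/2)$ are disjoint and $B(y_i,s/2)\subset B(z,2s)\subset B(y_i,4s)$.

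At each time, \eqref{eq:local} gives $v_{U_i}\le\mu(U_i)^{-1/2}\le\frac12\lambda^{\nu/2}$. Hence $v\le2|v-v_{U_i}|$ wherever $v^{2/\nu}>\lambda$, and
\[ I(\lambda):=\int_{(J\times B_\rho)\cap\{v^{2/\nu}>\lambda\}}v^2d\bar\mu\le4\sum_i\int_J\int_{U_i}|v-v_{U_i}|^2d\mu\,dt\le Cs^2\le C\lambda^{-2}. \]
For $\lambda<4^\theta/h$ we use $I(\lambda)\le1$. Thus $\int_{J\times B_\rho}v^{2\theta}d\bar\mu=\int_0^\infty I(\lambda)\,d\lambda\le C/h$.
\end{proof}

\section{Estimates for powers of a solution}\label{sec:powers}

\subsection{Local weak solutions}

\begin{definition}
Let $I$ be an open interval and $U\subset X$ an open set. A function $u$ on $I\times U$ is a \emph{local weak solution} of the heat equation for $(\e_t)$ if the following hold.
\begin{itemize}
\item[(i)] For all relatively compact open sets $J\subset I$ and $A\subset U$, the map $t\mapsto u(t)$ is continuous from $J$ to $L^2(A)$, and $u$ agrees almost everywhere on $J\times A$ with an element of $L^2(I\to\F)$.
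\item[(ii)] For all $t_1<t_2$ in $I$ and all $\phi\in\Fc(U)$,
\begin{equation}\label{eq:weak}
\int u(t_2)\phi\,d\mu-\int u(t_1)\phi\,d\mu=-\int_{t_1}^{t_2}\e_t(u(t),\phi)\,dt.
\end{equation}
\end{itemize}
\end{definition}

In \cite{Lierl15}, \eqref{eq:weak} is required for almost all $t_1,t_2$. By continuity this is the same condition. In what follows, $u$ is a non-negative local weak solution in $(0,1)\times B$.

\subsection{The energy estimate}

One estimate covers all the shifted and truncated powers that we need.

\begin{definition}
Let $q\ge1$ and $0<\alpha\le q$. A positive function $\Phi\in\mathcal C^2([0,\infty))$ is \emph{$(\alpha,q)$-admissible with sign $\sigma\in\{1,-1\}$} if $\sigma\Phi''$ is non-negative and bounded and, at every $\xi\ge0$,
\[ (\Phi')^2\le\alpha\Phi|\Phi''|,\qquad\xi|\Phi'|\le q\Phi,\qquad\xi|\Phi''|\le q|\Phi'|. \]
\end{definition}

For such $\Phi$, both $\Phi'$ and $\sqrt\Phi$ are Lipschitz. If $b>0$, $p\le2$ and $p\ne0,1$, then every positive multiple of $(\xi+b)^p$ is $(\alpha,q)$-admissible, with the sign of $p(p-1)$, provided that
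\begin{equation}\label{eq:powers}
\alpha\ge\frac{|p|}{|p-1|},\qquad q\ge\max\{\alpha,1+|p|\}.
\end{equation}

\begin{lemma}\label{lem:energy}
Let $q\ge1$ and $\frac12\le\rho<\rho+h<1$. There is a cutoff function $\psi$ for $B_\rho$ in $B_{\rho+h}$ with the following property. If $0<\alpha\le q$, if $\Phi$ is $(\alpha,q)$-admissible with sign $\sigma$, and if $v=\sqrt{\Phi(u)}$, then $\int v^2\psi^2d\mu$ is locally absolutely continuous in $t\in(0,1)$ and, for almost every $t$,
\begin{equation}\label{eq:energy}
\sigma\frac d{dt}\int v^2\psi^2d\mu+\frac1{C_{10}\alpha}\int\psi^2d\Gamma(v)\le\frac{Cq^{2\beta_2}}{h^{\beta_2}}\int_{B_{\rho+h}}v^2d\mu.
\end{equation}
\end{lemma}

\begin{proof}
Define $c\in(0,1)$ by $2C_{10}c+20C_{11}\sqrt c=1/C_{10}$, and let $\epsilon=cq^{-4}$. The triple $(x,\rho,h)$ is allowed. Take $\psi\in\mathrm{CSA}(\Psi,\epsilon,C_0)$ as given by (CSA).

\emph{Step 1: an estimate at a fixed time.} For $0\le f\in\F$ put $v=\sqrt{\Phi(f)}$, $S=\int\psi^2d\Gamma(v)$ and $T=\int_{B_{\rho+h}}v^2d\mu$. We claim that
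\begin{equation}\label{eq:static}
\sigma\e_t(f,\Phi'(f)\psi^2)\ge\frac S{C_{10}\alpha}-\frac{Cq^{2\beta_2}}{h^{\beta_2}}\,T.
\end{equation}
Suppose first that $f\in\D$, and consider the three terms of \eqref{eq:decomposition} with $g=\Phi'(f)\psi^2$. Admissibility gives $|\Phi''(f)|\,d\Gamma_t(f)\ge\frac4\alpha d\Gamma_t(v)$. By the Cauchy--Schwarz inequality and \eqref{eq:CSA},
\begin{align*}
\sigma\int d\Gamma_t(f,g)&=\int\psi^2|\Phi''(f)|\,d\Gamma_t(f)+4\sigma\int v\psi\,d\Gamma_t(v,\psi)\\
&\ge\frac2\alpha\int\psi^2d\Gamma_t(v)-2\alpha\int v^2d\Gamma_t(\psi)\\
&\ge\frac{2S}{C_{10}\alpha}-2qC_{10}\Big(\epsilon S+\frac{C_0\epsilon^{1-\beta_2/2}}{\Psi(h)}T\Big).
\end{align*}
Write $Z(\cdot)$ for the right side of \eqref{eq:size}, for the present $\psi$ and $\epsilon$. The chain rule, applied to a $\mathcal C^2$ extension of $\sqrt\Phi$, gives
\[ |2\Lf_t(f,g)|=|4\Lf_t(v,v\psi^2)|\le2Z(v). \]
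For the third term we write $f\Phi'(f)$ as a difference of squares. The function $W=2\Phi+\xi\Phi'/q$ satisfies $\Phi\le W\le3\Phi$ and $|W'|\le4|\Phi'|$. So $w=\sqrt{W(f)}$ satisfies $w^2\le 3v^2$ and $\Gamma(w)\le16\Gamma(v)$. Since $f\Phi'(f)=q(w^2-2v^2)$,
\[ |\e_t(1,fg)|\le q\big(Z(w)+2Z(v)\big)\le18qZ(v). \]
Now add the three estimates. The multiples of $S$ that are subtracted have total coefficient at most
\[ 2qC_{10}\epsilon+20qC_{11}\sqrt\epsilon\le\frac1{C_{10}q}\le\frac1{C_{10}\alpha}. \]
The multiples of $T$ have total coefficient at most $Cq\epsilon^{(1-\beta_2)/2}/\Psi(h)\le Cq^{2\beta_2}h^{-\beta_2}$. This proves \eqref{eq:static} for $f\in\D$.

For general $f\ge0$, take $f_n\in\D$ converging to $f$ in $\F$. We may assume $f_n\ge0$, since $f_n^+\to f$ weakly by \eqref{eq:W} and $\|f_n^+\|_\F\le\|f_n\|_\F$. By \eqref{eq:W} again, $\Phi'(f_n)\psi^2$ and $\sqrt{\Phi(f_n)}-\sqrt{\Phi(0)}$ converge weakly in $\F$. Hence the left side of \eqref{eq:static} and $T$ converge, while $S$ is lower semicontinuous. The claim follows.

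\emph{Step 2: the time derivative.} It remains to show that, for $0<t_1<t_2<1$,
\begin{equation}\label{eq:time}
\Big[\int\Phi(u(t))\psi^2d\mu\Big]_{t_1}^{t_2}=-\int_{t_1}^{t_2}\e_t(u,\Phi'(u)\psi^2)\,dt.
\end{equation}
Only the values of $u$ near $[t_1,t_2]\times\operatorname{supp}\psi$ matter, so we may assume $0\le u\in L^2((0,1)\to\F)$. Then $\Lambda(t)=\e_t(u(t),\cdot)$ belongs to $L^2((0,1)\to\F')$, where $\F'$ is the dual space. Consider the Steklov averages
\[ u_n(t)=n\int_t^{t+1/n}u(s)\,ds,\qquad\Lambda_n(t)=n\int_t^{t+1/n}\Lambda(s)\,ds. \]
By \eqref{eq:weak}, $\int\phi\,\partial_tu_n\,d\mu=-\langle\Lambda_n(t),\phi\rangle$ for almost every $t\in(t_1,t_2)$ and all $\phi\in\F$ supported in $\operatorname{supp}\psi$. As $u_n$ is absolutely continuous with values in $L^2$ and $\Phi''$ is bounded,
\[ \Big[\int\Phi(u_n(t))\psi^2d\mu\Big]_{t_1}^{t_2}=-\int_{t_1}^{t_2}\langle\Lambda_n,\Phi'(u_n)\psi^2\rangle\,dt. \]
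Let $n\to\infty$. The left side converges by the continuity of $u$ in time. On the right, $\Lambda_n\to\Lambda$ strongly in $L^2((t_1,t_2)\to\F')$. The functions $\Phi'(u_n)\psi^2$ are bounded in $L^2((t_1,t_2)\to\F)$ and converge to $\Phi'(u)\psi^2$ in $L^2(\bar\mu)$, so they converge weakly in the former space. This proves \eqref{eq:time}.
\end{proof}

\subsection{A reverse H\"older inequality for the quotient}

Let $\ell=\frac14\min\{\tau_1,\tau_3-\tau_2,1-\delta\}$. For $0\le s\le\ell$, set
\[ Q_s^-=(\tau_1-s,\tau_2+s)\times B_{\delta+s},\qquad Q_s^+=(\tau_3-s,1)\times B_{\delta+s},\qquad D_s=Q_s^-\times Q_s^+. \]
Thus $D_0=Q^-\times Q^+$. We equip $D_\ell$ with the measure $\omega=\bar\mu\otimes\bar\mu$, whose total mass is at most $1$. Fix $\eta>0$ and define
\[ H(z,z')=\frac{u(z)+\eta}{u(z')+\eta},\qquad(z,z')\in D_\ell. \]
No constant below depends on $\eta$.

\begin{proposition}\label{prop:RH}
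Let $p>0$, $p\ne1$, and $q=2+p+|p-1|^{-1}$. Let $\gamma=4\beta_2+2$. Then, for $0\le s<s+h\le\ell$,
\[ \Big(\int_{D_s}H^{\theta p}d\omega\Big)^{1/\theta}\le C\Big(\frac qh\Big)^\gamma\int_{D_{s+h}}H^pd\omega. \]
\end{proposition}

\begin{proof}
Let $\Phi$ be $(q,q)$-admissible with sign $\sigma$. We first show that
\begin{equation}\label{eq:RH}
\Big(\int_{Q_s^\pm}\Phi(u)^\theta d\bar\mu\Big)^{1/\theta}\le C\Big(\frac qh\Big)^{2\beta_2+1}\int_{Q_{s+h}^\pm}\Phi(u)\,d\bar\mu,
\end{equation}
where for $Q^+$ we require $\sigma=1$. Let $J\subset J'$ be the time intervals of the two cylinders, let $\chi(t)=(1-\operatorname{dist}(t,J)/h)^+$, and put $\rho=\delta+s+h/2$. Apply Lemma \ref{lem:energy} to the balls $B_\rho\subset B_{\rho+h/2}$ and multiply by $\chi$. As $|\chi'|\le1/h$,
\[ \sigma\frac d{dt}\Big(\chi\int v^2\psi^2d\mu\Big)+\frac\chi{C_{10}q}\int_{B_\rho}d\Gamma(v)\le\frac{Cq^{2\beta_2}}{h^{\beta_2}}\int_{B_{\delta+s+h}}v^2d\mu. \]
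If $\sigma=1$, integrate from the left endpoint of $J'$ to $t\in J$. If $\sigma=-1$, integrate from $t\in J$ to the right endpoint of $J'$. The endpoint used lies in $(0,1)$, and $\chi$ vanishes there. We obtain
\[ \sup_{t\in J}\int_{B_\rho}v^2d\mu+\int_J\int_{B_\rho}d\Gamma(v)\,dt\le\frac{Cq^{2\beta_2+1}}{h^{\beta_2}}\int_{Q_{s+h}^\pm}v^2d\bar\mu, \]
and Lemma \ref{lem:sobolev} gives \eqref{eq:RH}.

The proposition is the product of \eqref{eq:RH} for $(\xi+\eta)^{p}$ on $Q^-$ and \eqref{eq:RH} for $(\xi+\eta)^{-p}$ on $Q^+$. By \eqref{eq:powers}, the second function is admissible with sign $1$, and the first is admissible if $p\le2$.

If $p>2$, let $\Phi_n$ equal $(\xi+\eta)^p$ on $[0,n]$, and continue it by its second order Taylor polynomial at $n$. The functions
\[ 2\Phi_n\Phi_n''-(\Phi_n')^2,\qquad(p-1)\Phi_n'-\xi\Phi_n'',\qquad p\Phi_n-\xi\Phi_n' \]
are non-negative on $[0,n]$. On $(n,\infty)$ the first is constant, the second has derivative $(p-2)\Phi_n''\ge0$, and the derivative of the third is the second. So all three remain non-negative, and $\Phi_n$ is $(q,q)$-admissible. Since $\Phi_n\le(\xi+\eta)^p$, Fatou's lemma carries \eqref{eq:RH} from $\Phi_n$ to $(\xi+\eta)^p$.
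\end{proof}

\section{Parabolic Harnack inequality}\label{sec:PHI}

\subsection{A level set estimate}

The next lemma links the two cylinders. It is where we use that $Q^-$ precedes $Q^+$.

\begin{lemma}\label{lem:level}
There is a structural constant $M\ge1$ such that
\[ \omega\big(\{H^p>M\}\big)\le C\sqrt p\qquad\text{for all }p>0. \]
\end{lemma}

\begin{proof}
Since $\omega(D_\ell)\le1$, we may assume that $p$ is below a structural threshold, and in particular that $p\le1$. For $k>0$, let
\[ g=\Big(1+\frac{u+\eta}k\Big)^{-p},\qquad v=\sqrt g. \]
Both functions take values in $(0,1]$. By \eqref{eq:powers}, Lemma \ref{lem:energy} applies to $v$ with $\sigma=1$, $\alpha=p$ and $q=2$. We use it twice.

Let $U=B_{\delta+2\ell}$. First apply the lemma to the balls $U\subset B_{\delta+3\ell}$ and integrate in time. As $v\le1$, this gives
\begin{equation}\label{eq:small energy}
\int_0^1\int_Ud\Gamma(v)\,dt\le Cp.
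\end{equation}
Next let $\psi$ be the cutoff function that the lemma provides for $B_{\delta+\ell}\subset U$. It depends on neither $p$ nor $k$, and $\int\psi^2d\mu\ge8^{-\nu}$ by \eqref{eq:local}. Set
\[ m(t)=\frac{\int g(t)\psi^2d\mu}{\int\psi^2d\mu},\qquad e(t)=\int_U|g(t)-m(t)|\,d\mu. \]
For any number $c$ we have $|m-c|\le C\int_U|g-c|\,d\mu$, and hence $e\le C\int_U|g-c|\,d\mu$. Take $c=(v_U)^2$, so that $|g-c|\le2|v-v_U|$. The Poincar\'e inequality on $U$, the Cauchy--Schwarz inequality and \eqref{eq:small energy} give
\begin{equation}\label{eq:e}
\int_0^1e(t)\,dt\le C\sqrt p.
\end{equation}
By \eqref{eq:energy}, $m'\le C\int_Ug\,d\mu\le C(m+e)$. Gronwall's inequality yields a structural constant $K\ge1$ such that
\begin{equation}\label{eq:gronwall}
m(t')\le K\big(m(t)+\sqrt p\big),\qquad0<t<t'<1.
\end{equation}

We now choose $k$. Let $t_0=(\tau_2+\tau_3)/2$. By dominated convergence, $m(t_0)$ is continuous in $k$, tends to $0$ as $k\to0$, and tends to $1$ as $k\to\infty$. Fix $k$ so that $m(t_0)=1/(8K)$. Put $M=32K^2$ and assume $\sqrt p\le2/M$. Then \eqref{eq:gronwall} gives
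\[ m(t)\ge\frac2M\quad\text{for }t<t_0,\qquad m(t)\le\frac14\quad\text{for }t>t_0. \]
Let $E\subset(0,1)\times U$ be the set where $|g-m|>1/M$. By \eqref{eq:e}, $\bar\mu(E)\le C\sqrt p$. The cylinder $Q_\ell^-$ lies before $t_0$, and $Q_\ell^+$ lies after $t_0$. If $z\in Q_\ell^-\setminus E$, then $g(z)\ge1/M$, so $(u(z)+\eta)^p\le Mk^p$. If $z'\in Q_\ell^+\setminus E$, then $g(z')\le\frac12\le2^{-p}$, so $u(z')+\eta\ge k$. Therefore $H(z,z')^p\le M$ unless $z\in E$ or $z'\in E$, and $\omega(\{H^p>M\})\le2\bar\mu(E)$.
\end{proof}

\subsection{The iteration}

We state the theorem without the normalization. The supremum and the infimum are essential ones.

\begin{theorem}\label{thm:PHI}
Suppose Assumptions \ref{as:structure}--\ref{as:space} hold. Let $0<\delta<1$ and $0<\tau_1<\tau_2<\tau_3<\tau_4\le1$. Let $a\in\R$, $0<r<R_0/4$ and $B(x,8r)\subset Y$, and define $Q^\pm$ by \eqref{eq:cylinders}. Then every non-negative local weak solution $u$ of the heat equation for $(\e_t)$ in $(a,a+\Psi(r))\times B(x,r)$ satisfies
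\[ \sup_{Q^-}u\le C_{\mathrm{PHI}}\inf_{Q^+}u. \]
The constant $C_{\mathrm{PHI}}$ is structural in the sense of Section \ref{ssec:normalization}.
\end{theorem}

\begin{proof}
Normalize as in Section \ref{ssec:normalization}. Let $\kappa=\sqrt\theta$ and, for $j\in\mathbb Z$, set
\[ p_j=\kappa^{j+1/2},\qquad s_j=\frac\ell4\sum_{i\ge j}\frac1{1+i^2},\qquad N_j=\int_{D_{s_j}}H^{p_j}d\omega\in[0,\infty]. \]
Then $0<s_j<\ell$ and $|p_j-1|\ge1-\kappa^{-1/2}$. Split the integral $N_{j+1}$ according to whether $H^{p_j}\le M$. By H\"older's inequality,
\[ N_{j+1}\le M^\kappa+\omega\big(\{H^{p_j}>M\}\big)^{1-1/\kappa}\Big(\int_{D_{s_{j+1}}}H^{\theta p_j}d\omega\Big)^{1/\kappa}. \]
Lemma \ref{lem:level} and Proposition \ref{prop:RH} now give, for all $j\in\mathbb Z$,
\begin{equation}\label{eq:recursion}
N_{j+1}\le M^\kappa+a_jN_j^\kappa,\qquad a_j=C\,p_j^{\frac{\kappa-1}{2\kappa}}\big[(1+p_j)(1+j^2)\big]^{\gamma\kappa}.
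\end{equation}

As $j\to-\infty$, $p_j$ decays geometrically, so $a_j\to0$. Put $b=2M^\kappa$, and fix a structural integer $j_0\le0$ such that $a_jb^\kappa\le M^\kappa$ for all $j<j_0$. For these $j$, \eqref{eq:recursion} shows that $N_j\le b$ implies $N_{j+1}\le b$. The function $H$ is integrable on $D_\ell$, because $u\in L^2(Q_\ell^-)$ and $\eta>0$. Since $H^p\le1+pH$ for $p\le1$, we have $N_j\le2\le b$ for all sufficiently negative $j$. How negative $j$ must be depends on $u$ and $\eta$, but in every case induction gives
\[ N_{j_0}\le b. \]

For $j\ge j_0$, let $n_j=(1\vee N_j)^{1/p_j}$. By \eqref{eq:recursion}, $n_{j+1}\le(M^\kappa+a_j)^{1/p_{j+1}}n_j$. As $j\to\infty$, $\log(M^\kappa+a_j)$ grows linearly and $p_j$ grows geometrically. Hence
\[ \|H\|_{L^{p_j}(D_0)}\le n_j\le b^{1/p_{j_0}}\prod_{i\ge j_0}(M^\kappa+a_i)^{1/p_{i+1}}=:C_{\mathrm{PHI}}<\infty. \]
Letting $j\to\infty$, we find that $H\le C_{\mathrm{PHI}}$ almost everywhere on $Q^-\times Q^+$. That is,
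\[ \sup_{Q^-}\,(u+\eta)\le C_{\mathrm{PHI}}\inf_{Q^+}\,(u+\eta). \]
It remains to let $\eta\to0$.
\end{proof}

\begin{corollary}
Suppose Assumptions \ref{as:structure}--\ref{as:space} hold with $Y=X$, $R_0=\infty$ and $C_3=0$. Then the strong parabolic Harnack inequality holds on all balls, with a constant independent of the ball. In particular, this is true for $\e_t=\e^*$ whenever Assumption \ref{as:space} holds with $Y=X$ and $R_0=\infty$.
\end{corollary}

\begin{proof}
When $C_3=0$, structural constants do not depend on $r$. The form $\e^*$ satisfies Assumptions \ref{as:structure} and \ref{as:size} with $C_{10}=1$ and $C_2=C_3=C_{11}=0$.
\end{proof}

\begin{remark}\label{rem:comparison}
Theorem \ref{thm:PHI} contains \cite[Theorem 5.3]{Lierl15}. Assumption \ref{as:structure} consists of parts (i), (iii) and the one-variable case of part (v) of the structural assumption in \cite[Section 2.4]{Lierl15}. Assumption \ref{as:size} is the first of the two quantitative assumptions in \cite[Section 2.5]{Lierl15}, and Assumption \ref{as:space} is the geometric assumption of \cite[Section 3.1]{Lierl15}. The constant there is expressed through $C_3\Psi((1-\delta)r)$, which by \eqref{eq:Psi} bounds $C_3\Psi(r)$ up to the factor $C_\Psi(1-\delta)^{-\beta_2}$.

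The second quantitative assumption of \cite{Lierl15} is a bound on $\eskew_t(f,f^{-1}\psi^2)$, with constants $C_4$ and $C_5$. It serves there to estimate $\log u$, and we have not used it. Nor have we used the condition $B(x,4r)\ne B(x,8r)$.
\end{remark}

\end{document}
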